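\documentclass[a4paper,english]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conj*}{Conjecture}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Isom}{Isom}

\title{On Pontryagin surfaces as limit sets and boundaries of groups}
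\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Pontryagin surfaces $\Pi_p$ are boundaries of groups. For $p\geq 3$, we prove that $\Pi_p$ is not the boundary of a hyperbolic, relatively hyperbolic or $\mathrm{CAT}(0)$ group, and is not the limit set of a geometrically finite Kleinian group in any dimension. This disproves the assertion on limit sets in a conjecture of Ma, Yoon and Zheng, and corrects a frequently quoted description of the boundaries of Dranishnikov's Coxeter groups. We also show that every $\Pi_p$ is the limit set of an infinitely generated reflection group of $\HH^5$.
\end{abstract}

\section{Introduction}

The boundary at infinity of a group is a compact space whose topology reflects much of the algebra of the group. For a convex cocompact group of isometries of the hyperbolic space $\HH^n$, this space is the limit set in $S^{n-1}$. Deciding which compact spaces arise in this way is an old problem, discussed for instance in the survey of Kapovich and Benakli \cite{KB02}. Boundaries of dimension one are well understood after the work of Kapovich and Kleiner in \cite{KK00}. In higher dimensions, the list of explicit examples is short. Besides spheres and Sierpi\'nski compacta, it contains the Menger compacta found by Dymara and Osajda in \cite{DO07} and the trees of manifolds studied by \'Swi\k{a}tkowski in \cite{Swi20}. The Pontryagin surfaces are usually included as well.

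The Pontryagin surface $\Pi_p$ goes back to \cite{Pon30}. It is obtained from a triangulated sphere by replacing each triangle with a M\"obius band mod $p$, triangulating the result, and repeating indefinitely. It has dimension $2$, while $\Pi_p\times\Pi_q$ has dimension $3$ if $p$ and $q$ are distinct primes. Dranishnikov brought this phenomenon into group theory in \cite{Dra97,Dra99}, by means of right-angled Coxeter groups whose nerve is the Moore space $X_p$, that is, a disk attached to a circle by a map of degree $p$. The boundaries of these groups have since been identified with $\Pi_p$; see \cite[Lemma 2.3]{DLMR26} and \cite[Proposition 2.2]{MYZ26} for precise recent statements.

Several of these groups are now known to be Kleinian. For each prime $p$, Douba, Lee, Marquis and Ruffoni realize one of them in \cite[Corollary 1.7]{DLMR26} as a convex cocompact reflection group of $\HH^n$, with $n=\lceil 3p/2\rceil+3$. For $2\leq p\leq 8$, Ma, Yoon and Zheng reach $n=5$ in \cite[Theorem 1.3]{MYZ26}. Since $\Pi_p$ does not embed in $S^3$, it cannot be a limit set for a smaller $n$. They propose the following.

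\begin{conj*}[{Ma, Yoon and Zheng \cite[Conjecture 1.4]{MYZ26}}]
For each integer $p\geq 2$:
\begin{itemize}
\item Some hyperbolic right-angled Coxeter group whose nerve triangulates $X_p$ has a discrete, faithful and convex cocompact reflection representation in $\Isom(\HH^5)$.
\item As a consequence, the limit set of this representation is homeomorphic to $\Pi_p$.
\end{itemize}
\end{conj*}

We show that the second assertion fails for every $p\geq3$, and that no other geometrically finite group, in any dimension, has this limit set. Our definition of $\Pi_p$ is the one of \cite{DLMR26} and \cite{MYZ26}.

\begin{thm}\label{thm:main}
Let $p\geq 3$ be an integer. Then
\begin{itemize}
\item The surface $\Pi_p$ is not homeomorphic to the limit set of a geometrically finite group of isometries of $\HH^n$, or of any Hadamard manifold of pinched negative curvature.
\item The surface $\Pi_p$ is not homeomorphic to the Gromov boundary of a hyperbolic group, nor to the Bowditch boundary of a relatively hyperbolic group.
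\item The surface $\Pi_p$ is not a $\mathcal{Z}$-boundary of any group. In particular, it is not the boundary of a $\mathrm{CAT}(0)$ group.
\item The surface $\Pi_p$ is homeomorphic to the limit set of a discrete subgroup of $\Isom(\HH^5)$ generated by infinitely many reflections.
\end{itemize}
\end{thm}

The case $p=2$ is different. There $X_2$ is the projective plane, and the identification of the boundary with $\Pi_2$ follows from the theorem on trees of manifolds \cite[Theorem 2]{Swi20}. Together with the groups of \cite{MYZ26}, this gives a complete answer for the family of Pontryagin surfaces.

\begin{cor}
For $p\geq2$, the surface $\Pi_p$ is the limit set of a convex cocompact Kleinian group, or the boundary of a hyperbolic or $\mathrm{CAT}(0)$ group, if and only if $p=2$.
\end{cor}

Let us be precise about what this changes in earlier work. For $p\geq3$, the boundary of a Coxeter group with nerve $X_p$ is not homeomorphic to $\Pi_p$. Thus \cite[Lemma 2.3]{DLMR26} and \cite[Proposition 2.2]{MYZ26} do not hold as stated for $p\geq 3$, and neither do the descriptions of limit sets deduced from them. The constructions of the groups and of their representations are not affected, and neither are Dranishnikov's computations of cohomological dimensions. We do not address the first assertion of the conjecture. Remark \ref{rem:coxeter} indicates where the two constructions differ.

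The obstruction comes from the cores of the M\"obius bands. They survive in $\Pi_p$ as a countable family of circles, and $p$ sheets meet along each of them. For $p\geq 3$, cohomology distinguishes these sheets, and we show in two ways that this is incompatible with the action of a large group. The first argument is dynamical, and the second one is cohomological; each of them covers hyperbolic groups. The closest earlier result is due to Bestvina, who shows in \cite{Bes96} that, over a countable field, the local homology of a boundary at a point is either uncountable or equal to the global homology. Our second argument is a variant of this principle, which we prove directly so as to allow torsion.

We do not know whether $\Pi_p$, for $p\geq3$, can be the limit set of a finitely generated Kleinian group that is geometrically infinite.

\paragraph{Outline of the article}
Section \ref{sect:background} collects what we need on cohomology, conical points and boundaries of groups, and ends with a result on the local cohomology of boundaries. In Section \ref{sect:surfaces}, we describe $\Pi_p$ as a sphere blown up at a countable set and compute the top cohomology of some of its open subsets. In Section \ref{sect:circles}, we study the circles created by the blow-ups and prove the four statements of Theorem \ref{thm:main}.

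\section{Topological background}\label{sect:background}

The first three subsections fix the terminology. The last one contains the property of boundaries that will be used in Subsection \ref{subsect:not_boundary}.

\subsection{Cohomology with compact supports}
We use \v{C}ech cohomology with coefficients in a field $\FF$; a general reference is the book of Bredon \cite{Bre97}. If $U$ is an open subset of a compact metric space $K$, then $H^q_c(U)=H^q(K,K-U)$. An inclusion $V\subset U$ of open sets induces a map $H^q_c(V)\to H^q_c(U)$, and $H^q_c(U)$ is the direct limit of the spaces $H^q_c(V)$ over the open sets $V$ that are relatively compact in $U$. If $C$ is closed in $U$, there is an exact sequence
\begin{equation}\label{eq:exact}
\cdots\to H^q_c(U-C)\to H^q_c(U)\to H^q_c(C)\xrightarrow{\ \delta\ }H^{q+1}_c(U-C)\to H^{q+1}_c(U)\to\cdots
\end{equation}
which is natural for the inclusions $(V,V\cap C)\subset(U,C)$. Finally, \v{C}ech cohomology is continuous: it takes inverse limits of compact pairs to direct limits.

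\subsection{Limit sets and conical points}\label{subsect:conical}

\begin{defn}
Let $G$ be a group acting by homeomorphisms on a compact metric space $Z$. A point $x\in Z$ is \emph{conical} if there are elements $g_n\in G$ and distinct points $b,b'\in Z$ such that $g_nx\to b'$, while $g_n\to b$ uniformly on the compact subsets of $Z-\{x\}$.
\end{defn}

Suppose that $Z$ is the limit set of a geometrically finite group $G$ of isometries of a Hadamard manifold of pinched negative curvature, or the Bowditch boundary of a relatively hyperbolic group $G$. Then every point of $Z$ is either conical or a bounded parabolic point, and there are only countably many points of the second kind; see Bowditch \cite{Bow95,Bow12}. The Gromov boundary of a hyperbolic group is the case without parabolic points. In all these situations, \emph{all but countably many points of $Z$ are conical}.

\subsection{Boundaries of groups}

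The following notion was introduced by Bestvina in \cite{Bes96}, and extended to groups with torsion by Dranishnikov in \cite{Dra06}. They ask $\Xb$ to be an absolute retract; we keep only the consequences of this hypothesis that we use.

\begin{defn}\label{defn:Z}
A compact space $Z$ is a \emph{$\mathcal{Z}$-boundary} of a group $G$ if it is a closed subset of a contractible, locally path-connected, compact metric space $\Xb$ such that, with $X=\Xb-Z$:
\begin{enumerate}
\item There is a homotopy $h_t:\Xb\to\Xb$, $t\in[0,1]$, with $h_0=\mathrm{Id}$ and $h_t(\Xb)\subset X$ for $t>0$.
\item The group $G$ acts properly discontinuously and cocompactly on $X$.
\item For every compact set $K\subset X$ and every $\varepsilon>0$, we have $\diam(gK)<\varepsilon$ for all but finitely many $g\in G$.
\end{enumerate}
\end{defn}

The Gromov boundary of a hyperbolic group is a $\mathcal{Z}$-boundary, by a theorem of Bestvina and Mess \cite{BM91}. So is the visual boundary of a proper $\mathrm{CAT}(0)$ space on which $G$ acts properly and cocompactly by isometries \cite{Bes96,Dra06}. This includes the boundary of the Davis complex of any finitely generated Coxeter group.

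The first condition implies that $X$ is dense in $\Xb$. It also implies that $W\cap X$ is path-connected whenever $W\subset\Xb$ is open and path-connected, since $h_t$ pushes a path slightly off $Z$.

\subsection{A fundamental class can be moved locally}

Throughout this subsection, $Z$, $\Xb$, $X$ and $G$ are as in Definition \ref{defn:Z}.

\begin{lemma}\label{lemma:zero_map}
Let $y\in Z$ and let $W$ be an open neighborhood of $y$ in $\Xb$. There is an open neighborhood $W'\subset W$ of $y$ such that $H^*_c(W')\to H^*_c(W)$ is zero.
\end{lemma}
\begin{proof}
Choose a continuous function $\tau:\Xb\to[0,1]$ that vanishes outside $W$ and is positive at $y$, and let $f_s(z)=h_{s\tau(z)}(z)$ for $s\in[0,1]$. If $\tau(z)>0$, then $f_1(z)\in X$; otherwise $f_1(z)=z\neq y$. Hence $W'=W-f_1(\Xb)$ is an open neighborhood of $y$. Each $f_s$ is the identity outside $W$, so $f_s$ is a homotopy of maps of pairs $(\Xb,\Xb-W)\to(\Xb,\Xb-W')$. It starts at the inclusion and ends at a map with values in $\Xb-W'$. The inclusion therefore induces zero in cohomology.
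\end{proof}

\begin{prop}\label{prop:moving_class}
Suppose that $H^q(Z)$ has dimension one for some $q\geq1$. Let $x\in Z$ and let $U\subset Z$ be an open neighborhood of $x$. Then there are an open neighborhood $V\subset U$ of $x$ and a nonzero class $\beta\in H^q_c(U)$ that belongs to the image of $H^q_c(V')$ for every nonempty open set $V'\subset V$.
\end{prop}
\begin{proof}
Since $\Xb$ is contractible, $\delta:H^q(Z)\to H^{q+1}_c(X)$ is an isomorphism. Let $\mu$ generate $H^{q+1}_c(X)$, and let $\chi:G\to\FF^\times$ be the character given by $g_*\mu=\chi(g)\mu$. Choose a relatively compact open set $O\subset X$ whose translates cover $X$, large enough for $\mu$ to be the image of a class $\nu\in H^{q+1}_c(O)$. For $g\in G$, the class
\[
\nu_g=\chi(g)^{-1}g_*\nu\in H^{q+1}_c(gO)
\]
is also mapped to $\mu$. The set $S=\{s\in G\mid sO\cap O\neq\emptyset\}$ is finite. Hence there is a relatively compact open set $O'\subset X$, containing $sO$ for all $s\in S$, such that the classes $\nu_s$, $s\in S$, have the same image in $H^{q+1}_c(O')$. Translating by $g$, we get:
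\begin{equation}\label{eq:neighbors}
\text{if } gO\cap g'O\neq\emptyset, \text{ then $\nu_g$ and $\nu_{g'}$ have the same image in } H^{q+1}_c(gO').
\end{equation}

Let $W_0\subset\Xb$ be an open set with $W_0\cap Z=U$. By Lemma \ref{lemma:zero_map}, there is an open neighborhood $W_1\subset W_0$ of $x$ such that $H^*_c(W_1)\to H^*_c(W_0)$ is zero. Let $\varepsilon>0$ be such that $W_1$ contains the ball of radius $2\varepsilon$ about $x$. Only finitely many translates of $O'$ have diameter at least $\varepsilon$, and their closures lie in $X$. Choose a path-connected open neighborhood $W_2$ of $x$ that misses them and lies in the ball of radius $\varepsilon$. Then every translate of $O'$ that meets $W_2$ is contained in $W_1$. The sets $gO$ that meet $W_2$ form an open cover of the connected set $W_2\cap X$. By \eqref{eq:neighbors}, the corresponding classes $\nu_g$ all have the same image
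\[
m\in H^{q+1}_c(W_1\cap X).
\]

Let $V=W_2\cap Z$, and consider a nonempty open set $V'\subset V$. Write $V'=N\cap Z$, with $N\subset W_2$ open in $\Xb$. Pick $y\in V'$ and apply Lemma \ref{lemma:zero_map} to get a neighborhood $N'\subset N$ of $y$. Every neighborhood of $y$ meets infinitely many translates of $O$, so by the third condition of Definition \ref{defn:Z} there is $g\in G$ with $gO\subset N'$. The image of $\nu_g$ in $H^{q+1}_c(N)$ is then zero. By \eqref{eq:exact}, its image in $H^{q+1}_c(N\cap X)$ is $\delta\beta'$ for some $\beta'\in H^q_c(V')$. Thus, the image of $\beta'$ in $H^q_c(W_1\cap Z)$ is sent to $m$ by $\delta$.

Now, two classes of $H^q_c(W_1\cap Z)$ that are sent to $m$ differ by the restriction of a class of $H^q_c(W_1)$. By the choice of $W_1$, they have the same image in $H^q_c(W_0\cap Z)=H^q_c(U)$. So the image $\beta$ of $\beta'$ in $H^q_c(U)$ does not depend on $V'$. It is not zero, because the composition $H^q_c(U)\to H^q(Z)\to H^{q+1}_c(X)$ sends it to $\mu$.
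\end{proof}

\section{The Pontryagin surfaces}\label{sect:surfaces}

Fix an integer $p\geq2$. From now on, $\FF=\ZZ/\ell\ZZ$, where $\ell$ is a prime dividing $p$. The \emph{M\"obius band mod $p$} is the quotient $M_p$ of $[0,1]\times S^1$ by the identifications $(0,z)\sim(0,\zeta z)$, where $\zeta^p=1$. Its \emph{core} is the image of $\{0\}\times S^1$. The map $(r,z)\mapsto rz$, from $M_p$ to the closed unit disk $\DD\subset\CC$, collapses the core to $0$ and is a homeomorphism elsewhere.

We take the definition of $\Pi_p$ from \cite[\S2.3.2]{DLMR26} and \cite[\S1]{MYZ26}. Start with $K_0=S^2$. To obtain $K_{i+1}$, triangulate $K_i$ and replace each triangle, or a disk inside each triangle, by a copy of $M_p$. The map $K_{i+1}\to K_i$ collapses each new core to an interior point of the corresponding triangle, and is a homeomorphism elsewhere. The triangulations are taken finer and finer, and $\Pi_p$ is the inverse limit of the spaces $K_i$. It will be convenient to have a description without triangulations.

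\begin{defn}
A \emph{chart} at $a\in S^2$ is an embedding $\varphi_a:\DD\to S^2$ with $\varphi_a(0)=a$. The \emph{blow-up} $Y_a\to S^2$ is obtained by replacing $\varphi_a(\DD)$ with $M_p$, which is mapped to $S^2$ by $(r,z)\mapsto\varphi_a(rz)$. If $A\subset S^2$ is a countable set with a chart at each of its points, we let
\[
Y_A=\Big\{(u,(y_a))\in S^2\times\prod_{a\in A}Y_a \;\Big|\; \text{each $y_a$ lies over $u$}\Big\}.
\]
\end{defn}

\begin{notat}
We denote by $\pi:Y_A\to S^2$, $\pi_a:Y_A\to Y_a$ and $\pi_F:Y_A\to Y_F$ the projections, for $a\in A$ and $F\subset A$ finite. For $a\in A$, the fiber $C_a=\pi^{-1}(a)$ is a circle; we call it a \emph{singular circle}, and its points \emph{singular points}. The other fibers of $\pi$ are single points.
\end{notat}

The space $Y_A$ is compact and metrizable, and it is the inverse limit of the spaces $Y_F$. The projections above are closed and surjective, and their fibers are points or circles. Hence, the preimage of a connected set by any of them is connected.

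\begin{lemma}\label{lemma:is_blow_up}
The surface $\Pi_p$ is homeomorphic to $Y_A$ for a countable dense set $A\subset S^2$ and suitable charts.
\end{lemma}
\begin{proof}
If $p\geq3$, the points of the cores in $K_i$ are not manifold points, so they lie in the $1$-skeleton of every triangulation. If $p=2$, we choose the triangulations with this property. Thus, the points over which the new cores are inserted never lie on an old core. By induction, $K_i\to S^2$ collapses the cores to the points of a finite set $F_i$ and is a homeomorphism elsewhere. A thin band around a new core gives a chart at the corresponding point of $F_{i+1}-F_i$, and with these charts $K_i=Y_{F_i}$. Hence $\Pi_p=Y_A$ for $A=\bigcup_iF_i$. This set is dense because the triangulations become arbitrarily fine.
\end{proof}

We need two general facts about these spaces. The first one is the classical computation behind Pontryagin's example.

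\begin{lemma}\label{lemma:pullback}
If $F\subset A$ is finite, possibly empty, and $V\subset Y_F$ is open, then the pullback $H^2_c(V)\to H^2_c(\pi_F^{-1}(V))$ is an isomorphism. These isomorphisms commute with the maps induced by inclusions of open sets. In particular, $H^2(Y_A)\simeq\FF$.
\end{lemma}
\begin{proof}
By continuity, it is enough to prove the first statement for the preimage $V'$ of $V$ in $Y_{F\cup\{b\}}$, where $b\in A-F$. We regard $b$ as a point of $Y_F$, and we may suppose that $b\in V$. Let $C\subset V'$ be the core over $b$, so that $V'-C=V-\{b\}$. By \eqref{eq:exact}, the map $H^2_c(V-\{b\})\to H^2_c(V)$ is an isomorphism, and the sequence
\[
H^1(C)\xrightarrow{\ \delta\ }H^2_c(V'-C)\to H^2_c(V')\to0
\]
is exact. Let $M\subset V'$ be a thin open band around $C$. The map $\delta$ factors through the connecting map $H^1(C)\to H^2_c(M-C)$. Since the annulus $M-C$ is attached to $C$ with degree $p$, this map is the multiplication by $\pm p$, which is zero in $\FF$. This proves the first statement. The second one is the naturality of the pullback, and the last one is the case $F=\emptyset$, $V=S^2$.
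\end{proof}

The second fact will only be used in Subsection \ref{subsect:reflection}. Its proof follows the usual back-and-forth argument for countable dense subsets of a manifold.

\begin{prop}\label{prop:unique}
If $A\subset S^2$ is countable and dense, then $Y_A$ is homeomorphic to $\Pi_p$, for any choice of charts.
\end{prop}
\begin{proof}
Let $A'$ be another countable dense set, with charts $\varphi'_{a'}$ and blow-ups denoted by $Y'$. By Lemma \ref{lemma:is_blow_up}, it is enough to show that $Y_A\simeq Y'_{A'}$. Fix metrics on all the finite blow-ups. Call a homeomorphism $h$ of $S^2$ \emph{adapted} to a finite set $F\subset A$ if $h(F)\subset A'$ and, for each $a\in F$, the map $(\varphi'_{h(a)})^{-1}\circ h\circ\varphi_a$ is the identity or the complex conjugation near $0$. Such a map lifts to a homeomorphism $Y_F\to Y'_{h(F)}$.

We construct finite sets $\emptyset=F_0\subset F_1\subset\cdots$ and homeomorphisms $h_k$ adapted to $F_k$, with $h_0=\mathrm{Id}$, such that:
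\begin{itemize}
\item The maps $h_{k+1}$ and $h_k$ agree near $F_k$.
\item For $j\leq k$, their lifts to $Y_{F_j}$ are $2^{-k}$-close, and so are the inverses of these lifts.
\end{itemize}
Enumerate $A$ and $A'$. If $k$ is even, let $a$ be the first point of $A-F_k$. Take a small open disk $\Delta$ around $h_k(a)$ whose closure misses $h_k(F_k)$, and a point $a'\in A'\cap\Delta$. By the Schoenflies theorem, two embeddings of a closed disk in $\Delta$ with the same orientation differ by a homeomorphism with compact support in $\Delta$. So there is such a homeomorphism $u$, sending $h_k(a)$ to $a'$, for which $h_{k+1}=u\circ h_k$ is adapted to $F_{k+1}=F_k\cup\{a\}$. Both conditions hold if $\Delta$ is small enough. If $k$ is odd, we do the same with $h_k^{-1}$ and the first point of $A'-h_k(F_k)$.

The sets $F_j$ exhaust $A$, and the sets $F'_j=h_j(F_j)$ exhaust $A'$. For fixed $j$, the lifts of the maps $h_k$, $k\geq j$, and their inverses converge uniformly, so the limit is a homeomorphism $Y_{F_j}\to Y'_{F'_j}$. These homeomorphisms commute with the projections, and give a homeomorphism between the inverse limits.
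\end{proof}

\section{The singular circles}\label{sect:circles}

In the first three subsections, $p\geq3$ and $Y=Y_A$, where $A$ is any nonempty countable set with any charts. The conclusions therefore apply to $\Pi_p$ whatever triangulations are used to build it. We first show that the singular circles can be recognized from the topology of $Y$, and we deduce that their points are never conical. We then exclude $\mathcal{Z}$-boundaries. The last subsection contains the construction of the reflection group.

\subsection{Homeomorphisms permute the singular circles}

Let $a\in A$, let $0<\varepsilon<1$, and let $I\subset S^1$ be an open arc of length less than $2\pi/p$. The image $B$ of $[0,\varepsilon)\times\bigcup_{\zeta^p=1}\zeta I$ in $M_p\subset Y_a$ is an open set, made of $p$ half-planes glued along their boundary line. We call $U=\pi_a^{-1}(B)$ a \emph{book}. Its \emph{pages} $U_1,\dots,U_p$ are the preimages of the sets $(0,\varepsilon)\times\zeta I$. They are open, connected and disjoint, and their union is $U-C_a$.

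Since $\pi_a$ is closed and is one-to-one over the core, the books containing a point of $C_a$ form a basis of neighborhoods of that point. In particular, every neighborhood of a point of $U\cap C_a$ meets all the pages of $U$.

\begin{lemma}\label{lemma:book}
Let $U$ be a book. There is an isomorphism
\[
H^2_c(U)\simeq\FF^p/\langle(1,\dots,1)\rangle
\]
under which the image of $H^2_c(U_k)$ is spanned by the $k$-th basis vector. In particular, since $p\geq3$, the images of $H^2_c(U_1)$ and $H^2_c(U_2)$ intersect only in $0$. If $U'\subset U$ is a smaller book on the same singular circle, then $H^2_c(U')\to H^2_c(U)$ is onto.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:pullback}, we can compute in $B\subset Y_a$. Let $J\simeq\RR$ be the intersection of $B$ with the core, and let $B_1,\dots,B_p\simeq\RR^2$ be the components of $B-J$. The sequence \eqref{eq:exact} reads
\[
H^1_c(J)\to\bigoplus_{k=1}^pH^2_c(B_k)\to H^2_c(B)\to0.
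\]
Each $B_k\cup J$ is a closed half-plane, whose cohomology with compact supports vanishes. Hence each component $H^1_c(J)\to H^2_c(B_k)$ of the first map is an isomorphism, and for suitable generators this map is $1\mapsto(1,\dots,1)$. For the last statement, each $B_k$ contains a page of the smaller book, and the inclusion of an open disk in another one is an isomorphism on $H^2_c$.
\end{proof}

\begin{prop}\label{prop:permute}
Every homeomorphism of $Y$ permutes the singular circles. Moreover, for each $\varepsilon>0$, only finitely many singular circles have diameter at least $\varepsilon$.
\end{prop}
\begin{proof}
If $x$ is not singular, the preimages by $\pi$ of the open disks around $\pi(x)$ form a basis of neighborhoods of $x$. By Lemma \ref{lemma:pullback}, $x$ has arbitrarily small open neighborhoods $V$ with $\dim H^2_c(V)=1$.

Suppose now that $x$ is singular, and let $U$ be a book around $x$ on the singular circle of $x$. Any open neighborhood $V\subset U$ of $x$ contains a smaller book on this circle. By Lemma \ref{lemma:book}, $H^2_c(V)\to H^2_c(U)$ is onto, so $\dim H^2_c(V)\geq p-1\geq2$.

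Thus, homeomorphisms preserve the set of singular points. The image by $\pi$ of a connected set of singular points is a connected subset of the countable set $A$, hence a point. So the singular circles are the connected components of the set of singular points, and they are permuted.

Finally, there is a finite set $F\subset A$ such that all the fibers of $\pi_F$ have diameter less than $\varepsilon$, and $C_a$ is such a fiber when $a\notin F$.
\end{proof}

\subsection{The singular points are not conical}

A singular circle cuts a book into $p$ pieces, but these pieces are joined to each other by going along the circle. We are going to push a compact set that joins them into a single book.

\begin{prop}\label{prop:not_conical}
No singular point of $Y$ is conical for any group of homeomorphisms of $Y$.
\end{prop}
\begin{proof}
Suppose that a point $x$ of the singular circle $C=C_a$ is conical. Let $g_n$ and $b\neq b'$ be such that $g_nx\to b'$ and $g_n\to b$ uniformly on the compact subsets of $Y-\{x\}$. Pick $y\in C-\{x\}$. The set $g_nC$ contains $g_nx$ and $g_ny$, so its diameter stays away from $0$. By Proposition \ref{prop:permute}, after passing to a subsequence, $g_nC$ is a singular circle $C'$ that does not depend on $n$. Then $b=\lim g_ny$ belongs to $C'$. Let $U$ be a book on $C'$ containing $b$.

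Let $V$ be a book on $C$ that contains $y$ and whose closure misses $x$, and let $\varepsilon$ be its height in $M_p$. Let $\gamma$ be the preimage by $\pi_a$ of the circle $\{\varepsilon/2\}\times S^1$. It is compact, connected and disjoint from $C$, and it meets every page of $V$. Therefore $(V-C)\cup\gamma$ is a connected subset of $Y-C$.

Since $\overline{V}\cup\gamma$ is compact and misses $x$, we have $g_n(V\cup\gamma)\subset U$ for large $n$. The connected set $g_n((V-C)\cup\gamma)$ then lies in $U-C'$, hence in one page of $U$. So $g_nV$ meets only one page of $U$. But $g_nV$ is a neighborhood of the point $g_ny\in U\cap C'$, and must meet all the pages. This is a contradiction.
\end{proof}

A singular circle is uncountable. In view of Subsection \ref{subsect:conical}, we get the first two statements of Theorem \ref{thm:main}.

\begin{cor}\label{cor:not_limit_set}
If $p\geq3$, then $\Pi_p$ is not homeomorphic to the limit set of a geometrically finite group in pinched negative curvature, to the Gromov boundary of a hyperbolic group, or to the Bowditch boundary of a relatively hyperbolic group.
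\end{cor}

\subsection{The surface $\Pi_p$ is not a $\mathcal{Z}$-boundary}\label{subsect:not_boundary}

A group need not have conical points in a $\mathcal{Z}$-boundary, and it need not even act on it. For the third statement of Theorem \ref{thm:main}, we use Proposition \ref{prop:moving_class} instead.

\begin{prop}\label{prop:not_Z}
If $p\geq3$, then $\Pi_p$ is not a $\mathcal{Z}$-boundary of any group.
\end{prop}
\begin{proof}
Suppose that $Y$ is a $\mathcal{Z}$-boundary. By Lemma \ref{lemma:pullback}, $H^2(Y)$ has dimension one. Let $U$ be a book on a singular circle $C$, let $x\in U\cap C$, and let $V$ and $\beta\neq0$ be given by Proposition \ref{prop:moving_class}. The open sets $V\cap U_1$ and $V\cap U_2$ are not empty. Hence $\beta$ belongs to the images of both $H^2_c(U_1)$ and $H^2_c(U_2)$ in $H^2_c(U)$. This contradicts Lemma \ref{lemma:book}.
\end{proof}

\begin{rem}\label{rem:coxeter}
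The following informal comparison is not used in the proofs. The boundary of a right-angled Coxeter group with nerve $X_p$ is approximated by complexes obtained from the nerve by repeatedly removing the star of a vertex and doubling along its link. At a manifold point, this is a connected sum, as in the construction of $\Pi_p$. But the operation is also performed at the vertices of the singular circle of $X_p$, where the link consists of $p$ arcs with common endpoints. The piece inserted there joins the $p$ sheets to each other, and this happens at all scales along the circle. In $\Pi_p$, on the contrary, nothing is ever inserted on a core. For $p=2$, these links are circles too, and the difference disappears.
\end{rem}

\subsection{A reflection group with limit set $\Pi_p$}\label{subsect:reflection}

We finish with the fourth statement of Theorem \ref{thm:main}; here $p\geq2$ is arbitrary. We let one group act by reflections on both $S^2$ and $S^4$, and extend a map equivariantly, as Bonk, Kleiner and Merenkov do for Schottky sets in \cite{BKM09}.

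Let $G$ be the free product of groups $\langle s_i\rangle\simeq\ZZ/2\ZZ$, for $i\geq1$. Let $(D_i)_{i\geq1}$ be pairwise disjoint closed round balls in a sphere $S^n$, $n\geq2$, with diameters tending to $0$, and let $s_i$ act as the reflection in $\partial D_i$. Put $\Sigma=S^n-\bigcup_i\Int D_i$, and call its translates \emph{tiles}. For a reduced word $w=s_{i_1}\cdots s_{i_k}\neq1$, let $D_w=s_{i_1}\cdots s_{i_{k-1}}D_{i_k}$. Since $s_iD_j\subset\Int D_i$ for $j\neq i$, we have $D_{w'}\subset\Int D_w$ if $w$ is a proper prefix of $w'$, and $D_w\cap D_{w'}=\emptyset$ if neither word is a prefix of the other. Moreover,
\[
w\Sigma=D_w-\bigcup_{j\neq i_k}\Int D_{ws_j}.
\]
Hence two distinct tiles meet only if they have the form $w\Sigma$ and $ws_j\Sigma$, and their intersection is then $w\,\partial D_j$.

\begin{lemma}\label{lemma:schottky}
The action of $G$ is faithful and discrete, and for each $\varepsilon>0$ only finitely many balls $D_w$ have diameter at least $\varepsilon$. The points that lie in no tile correspond bijectively to the infinite reduced words: each one is the intersection of the balls $D_w$ over the prefixes $w$ of its word.
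\end{lemma}
\begin{proof}
A nontrivial element of $G$ maps $\partial D_1\cup\partial D_2\subset\Sigma$ into one of the balls $D_i$. If a sequence of nontrivial elements converged to the identity, only finitely many of these balls could occur, because $\diam D_i\to0$. One of them would then contain $\partial D_1\cup\partial D_2$, which is impossible. So the action is faithful and discrete.

If infinitely many $D_w$ had diameter at least $\varepsilon$, a sequence of distinct ones would lie in a single $D_i$ and converge to a ball of positive radius. The reflections in their boundaries are distinct elements of $G$ and would converge, contradicting discreteness. The last statement now follows from the formula for $w\Sigma$.
\end{proof}

Consider the map $f:\DD\to\CC^2\subset S^4$ given by
\[
f(z)=\big(z^p,(1-|z|^2)z\big).
\]
It identifies two distinct points exactly when they lie on $\partial\DD$ and have the same $p$-th power, and it is an immersion on the open disk. So $P=f(\DD)$ is a copy of $X_p$, which is a smooth surface away from the circle $f(\partial\DD)$. Collapsing this circle to a point $a$ gives a map $c:P\to S^2$, which identifies $P$ with a blow-up $Y_a$.

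\begin{lemma}\label{lemma:balls}
There are pairwise disjoint closed round balls $B_i\subset S^4$, $i\geq1$, disjoint from $f(\partial\DD)$ and with diameters tending to $0$, such that:
\begin{itemize}
\item Each $P\cap B_i$ is a disk with boundary $P\cap\partial B_i$.
\item Every point of $P_0=P-\bigcup_i\Int B_i$ is the limit of a sequence of distinct balls $B_i$.
\item After composing $c$ with a homeomorphism of $S^2$, the disks $D_i=c(P\cap B_i)$ are round.
\end{itemize}
\end{lemma}
\begin{proof}
Take a dense sequence in $P-f(\partial\DD)$. Center $B_i$ at its first term outside $B_1\cup\dots\cup B_{i-1}$. Take the radius less than $1/i$, and so small that $B_i$ misses $f(\partial\DD)$ and the previous balls and satisfies the first condition. The union of the disks $P\cap B_i$ is dense in $P$. If a neighborhood in $P$ of a point of $P_0$ met only finitely many of them, a smaller one would meet at most one, and would contain a nonempty open set missing all of them. This gives the second condition.

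By a theorem of Whyburn \cite{Why58}, any two infinite families of pairwise disjoint closed topological disks in $S^2$, each with dense union and with diameters tending to $0$, are related by a homeomorphism of $S^2$. The disks $c(P\cap B_i)$ form such a family, and the procedure above, applied in $S^2$, gives one made of round disks.
\end{proof}

\begin{prop}\label{prop:realization}
The reflections in the spheres $\partial B_i$ generate a discrete subgroup of $\Isom(\HH^5)$ whose limit set $\Lambda$ is homeomorphic to $\Pi_p$.
\end{prop}
\begin{proof}
The group $G$ acts on $S^2$ through the disks $D_i$ and on $S^4$ through the balls $B_i$, and Lemma \ref{lemma:schottky} applies to both actions. We write $D_w$ and $B_w$ for the two families of balls, and keep $\Sigma=c(P_0)$ for the tile in $S^2$.

The point $a$ lies in none of the disks $D_i$. Hence its stabilizer is trivial, and its orbit $A=Ga$ meets $\Sigma$ only at $a$. Since $s_ia\in D_i$, Lemma \ref{lemma:balls} shows that the closure of $A$ contains $\Sigma$, and therefore all the tiles. Since $wa\in D_w$, it also contains the points that lie in no tile. So $A$ is dense. Take $w\circ\varphi_a$ as chart at $wa$, and let $Y=Y_A$. By Proposition \ref{prop:unique}, $Y\simeq\Pi_p$. As $G$ permutes the charts, its action on $S^2$ lifts to $Y$.

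We define an equivariant map $e:Y\to S^4$. The projection $\pi_a:Y\to Y_a=P$ restricts to a homeomorphism $\pi^{-1}(\Sigma)\to P_0$. For $y\in\pi^{-1}(\Sigma)$ and $w\in G$, let $e(wy)=w\,\pi_a(y)$. This is well defined, because $s_i$ fixes $\pi^{-1}(\partial D_i)$ and $\partial B_i$ pointwise. A point of $Y$ that lies over no tile corresponds to an infinite reduced word, and we send it to the point of $S^4$ with the same word. The tiles meet in the same pattern in the two spheres, and a point $y\in\pi^{-1}(\Sigma)$ lies over $\partial D_i$ exactly when $e(y)\in\partial B_i$. Hence $e$ is injective. By construction, $e(\pi^{-1}(D_w))\subset B_w$ for all $w\neq1$.

To prove that $e$ is continuous, let $y_n\to y$. If $\pi(y)$ lies in no tile, it is interior to $D_w$ for every prefix $w$ of its word. So $e(y_n)$ eventually belongs to each of the corresponding balls $B_w$, and converges to $e(y)$. Otherwise, by equivariance, we may suppose that $\pi(y)\in\Sigma$. Passing to subsequences, there are three cases:
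\begin{itemize}
\item All the points $\pi(y_n)$ lie in $\Sigma$. Then $e(y_n)=\pi_a(y_n)\to\pi_a(y)=e(y)$.
\item We have $\pi(y_n)\in D_{i_n}$ with $i_n\to\infty$. Then $e(y_n)$ and $\pi_a(y_n)$ both lie in $B_{i_n}$, so they have the same limit $e(y)$.
\item All the points $\pi(y_n)$ lie in one disk $D_i$. Then $\pi(y)\in\partial D_i$, so $s_i$ fixes $y$ and $e(y)$. The sequence $s_iy_n$ converges to $y$ and lies over the complement of $\Int D_i$. It is covered by the first two cases, and we conclude by equivariance.
\end{itemize}
Since $Y$ is compact, $e$ is an embedding.

The set $e(Y)$ is closed, nonempty and invariant under the non-elementary group $G$, so it contains $\Lambda$. Conversely, $B_i$ contains a fixed point of the loxodromic element $s_is_j$, for $j\neq i$, so every ball $B_w$ meets $\Lambda$. By Lemma \ref{lemma:balls}, $\Lambda$ contains $P_0$ and therefore its translates. By Lemma \ref{lemma:schottky}, it also contains the points given by infinite words. Hence $\Lambda=e(Y)\simeq\Pi_p$.
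\end{proof}

\end{document}
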